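\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\N}{\mathbb{Z}_{\ge 0}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\overline{M}}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}

\numberwithin{equation}{section}
\title{A short proof of the quadratic presentation of the algebra of $\psi$-bundles on $\M_{0,n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Polishchuk and Rains showed that the multigraded section ring of the cotangent line bundles on $\M_{0,n}$ is defined by explicit quadrics.
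We give a short proof. A Koszul complex reduces the theorem to total degrees at most $n-2$. Such a degree misses one of the marked points, and the claim then follows by induction from a partial fraction expansion.
We also obtain a direct proof that the ring is Cohen--Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kk$ is any field and $n\ge 3$.

On the moduli space $\M_{0,n}$ of stable $n$-pointed rational curves $(C,p_1,\ldots,p_n)$, let $L_i$ be the line bundle with fiber $\omega_C|_{p_i}$.
For $a=\sum a_ie_i\in\N^n$ put $L^a=L_1^{a_1}\ot\ldots\ot L_n^{a_n}$ and $|a|=\sum a_i$. This note concerns the algebra
$$A_n=\bigoplus_{a\in\N^n}A_n\lan a\ran,\qquad A_n\lan a\ran=H^0(\M_{0,n},L^a).$$

Let $V^{(i)}$ be the space of formal combinations $\sum_{j\ne i}c_jv^{(i)}_j$ with $c_j\in\kk$ and $\sum c_j=0$. It is spanned by the vectors
$x^i_{jk}=v^{(i)}_j-v^{(i)}_k$.
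Since $C$ has genus $0$, there is a unique section of $\omega_C(\sum_{j\neq i}p_j)$ with residue $c_j$ at each $p_j$, and the same holds in families.
Evaluating this section at $p_i$ gives the standard map
\begin{equation}\label{V-eq}
V^{(i)}\to H^0(\M_{0,n},L_i).
\end{equation}
Set $V=\bigoplus_i V^{(i)}$, with $V^{(i)}$ placed in degree $e_i$, and define a quotient of the symmetric algebra by
$$B_n=S(V)\big/\bigl(x^i_{kj}x^j_{ki}-x^i_{lj}x^j_{li}\ \big|\ i,j,k,l \text{ distinct}\bigr).$$
The following is the main theorem of Polishchuk and Rains \cite{PR}.

\bigskip

\noindent
{\bf Theorem A}. {\it The maps \eqref{V-eq} extend to an isomorphism $\phi_n:B_n\to A_n$ of $\Z^n$-graded algebras.}

\bigskip

Our proof has two steps. Since $\dim\M_{0,n}=n-3$, a general lemma reduces the theorem, together with the vanishing of $H^{>0}(L^a)$, to the degrees with $|a|\le n-2$ (Lemma \ref{Koszul-lem}).
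In such a degree some $a_i$ is zero. Expanding in partial fractions with respect to $p_i$ then reduces both statements to $\M_{0,n-1}$ (Lemma \ref{pf-lem}).

The proof in \cite{PR} uses the description of $\Spec(B_n)$ as a moduli space of $\psi$-prestable curves, Lee's formula \cite{Lee} for the Hilbert series of $A_n$, and a vanishing theorem for twists of the kernel bundles of Keel and Tevelev \cite{KT}.
It then compares the relations of $A_n$ with the generators of a syzygy module, and controls the latter by a hypercohomology argument.
None of this is needed below. Pandharipande's theorem \cite{Pand} that $H^{>0}(L^a)=0$ is proved in the same induction as Theorem A, and Lee's formula becomes a corollary (Remark \ref{Lee-rem}).

The ingredients have precedents. The partial fraction basis comes from Polishchuk's equations for the universal affine curve \cite[Sec.~1]{P}. It is applied to $B_n$ in \cite[Lem.~4.2]{PR}, and Lemma \ref{pf-lem}(ii) is a split form of a filtration in \cite[Lem.~3.5]{PR}.
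The idea of reaching the case $a_i=0$ through a Koszul complex is due to Lee and Qu \cite[App.~A]{LQ}, who use generic sections of the $L_i$; it is also central to \cite{PR}.
Lemma \ref{Koszul-lem} is a regularity estimate of a familiar type (cf.\ \cite{Green}, \cite[Ch.~5]{Weyman}).
The simplification comes from applying this estimate to the whole bundle $L_1\oplus\ldots\oplus L_n$, and from using one basis for both $A_n$ and $B_n$. Generators, relations and vanishing are then handled at once.

In Section \ref{CM-sec}, which is not needed for Theorem A, we reprove the main application given in \cite{PR}.

\bigskip

\noindent
{\bf Theorem B}. {\it The algebra $A_n$ is a normal Cohen--Macaulay domain of dimension $2n-3$.}

\bigskip

Here \cite{PR} relies on a criterion of Hyry and on a stronger vanishing theorem from \cite{Pand}, whereas we use the depth lemma.
The statement in \cite{PR} also records smoothness in codimension $\le 4$. That is an earlier result on $B_n$ \cite[Prop.~1.2.1]{P}, which Theorem A transfers to $A_n$, and we do not revisit it.

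More recently, Eur, Fink and Larson \cite{EFL} proved vanishing theorems for a large class of line bundles on wonderful varieties, including $\M_{0,n}$, by degeneration and Frobenius splitting. We do not use their results.

\section{Partial fractions on the universal curve}\label{pf-sec}

We need only the following basic facts about the moduli space (see \cite{Knudsen}, \cite[Sec.~1.2]{Pand}).
The variety $\M_{0,n}$ is smooth, projective and irreducible of dimension $n-3$, and smooth curves are dense in it.
For $n\ge 4$, the map $\pi:\M_{0,n}\to\M_{0,n-1}$ that forgets $p_n$ is the universal curve.
Its $i$th section $D_i$ consists of the curves having a component whose special points are $p_i$, $p_n$ and one node.
Writing $\bar L_i$ for the cotangent line bundles on $\M_{0,n-1}$, one has
\begin{equation}\label{pullback-eq}
L_i\simeq(\pi^*\bar L_i)(D_i)\qquad (i<n),
\end{equation}
extending the obvious identification over the locus of smooth curves.

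We use the same notation for an element of $V^{(i)}$ and its image under \eqref{V-eq}.
If $C=\PP^1$ and $p_j$ has coordinate $z_j\ne\infty$, then
\begin{equation}\label{coord-eq}
x^i_{jk}=\Bigl(\frac{1}{z_i-z_j}-\frac{1}{z_i-z_k}\Bigr)dz_i,
\qquad\text{so}\qquad
x^i_{kj}x^j_{ki}=-\frac{dz_i\,dz_j}{(z_i-z_j)^2}.
\end{equation}
The last expression does not depend on $k$. Hence the homomorphism $\phi_n:B_n\to A_n$ is well defined. It commutes with permutations of the markings.

Now let $C$ be any stable curve, and let $i,j,k$ be distinct. Consider the chain of components joining $p_j$ to $p_k$.
On each of them, the differential defining $x^i_{jk}$ has exactly two simple poles, and therefore no zeros. Thus
\begin{equation}\label{chain-eq}
x^i_{jk}\ \text{ is nonzero at $[C]$ if $p_i$ lies on the chain joining $p_j$ to $p_k$.}
\end{equation}
By stability, the component containing $p_i$ has at least two other special points, so it belongs to such a chain for some $j,k$. Therefore \emph{$V^{(i)}$ generates $L_i$}.

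Let $n\ge 4$, and identify $\Z^{n-1}$ with $\{a\in\Z^n \mid a_n=0\}$.
There is a homomorphism $B_{n-1}\to B_n$ sending $x^i_{jk}$ to $x^i_{jk}$, and the inclusions $\pi^*\bar L_i\subset L_i$ give a homomorphism $A_{n-1}\to A_n$.
By \eqref{coord-eq}, they are compatible with $\phi_{n-1}$ and $\phi_n$.
For each $i<n$ choose an index $r(i)\neq i,n$, and put $f_i=x^i_{n,r(i)}$. For $a\in\N^{n-1}$ set
$$F_a=\{1\}\cup\{f_i^m\mid i<n,\ 1\le m\le a_i\}.$$

\begin{lemma}\label{pf-lem}
Let $n\ge 4$, and let $a\in\N^n$ satisfy $a_n=0$. The rule $(c_g)\mapsto\sum_g c_g\,g$ defines

\noindent
{\rm (i)} a surjection $\ \bigoplus_{g\in F_a}B_{n-1}\lan a-\deg g\ran\to B_n\lan a\ran$;

\noindent
{\rm (ii)} an isomorphism $\ \bigoplus_{g\in F_a}H^q(\M_{0,n-1},\bar L^{a-\deg g})\to H^q(\M_{0,n},L^a)$ for every $q\ge 0$.
\end{lemma}

\begin{proof}
(i) For $i<n$, the space $V^{(i)}$ is spanned by $f_i$ and the $x^i_{jk}$ with $j,k<n$.
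So every element of $B_n\lan a\ran$ is a polynomial in $f_1,\ldots,f_{n-1}$ with coefficients in $B_{n-1}$.
Given distinct $i,j<n$, pick $k\neq i,j,n$. The relation $x^i_{nj}x^j_{ni}=x^i_{kj}x^j_{ki}$ reads
\begin{equation}\label{ff-eq}
(f_i+x^i_{r(i),j})(f_j+x^j_{r(j),i})=x^i_{kj}x^j_{ki}.
\end{equation}
It rewrites any monomial divisible by $f_if_j$ in terms of monomials of lower degree in the $f$'s. Repeating this leaves only $1$ and the powers $f_i^m$.

(ii) The maps $\pi^*\bar L^{a-\deg g}\subset L^{a-\deg g}\xrightarrow{\ g\ }L^a$ give a morphism
$$\mu:\bigoplus_{g\in F_a}\bar L^{a-\deg g}\to\pi_*L^a.$$
Take a geometric point $(C,p_1,\ldots,p_{n-1})$ of $\M_{0,n-1}$, and trivialize the $\bar L_i$ at this point.
The fiber of $\pi$ is $C$, and \eqref{pullback-eq} identifies $L_i|_C$ with $\OO_C(p_i)$.
By \eqref{chain-eq}, the section $f_i$ of $L_i$ vanishes nowhere on $D_i$. So $f_i|_C$ is a function whose only pole is at $p_i$ and has order exactly $1$.
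Hence the $f_i^m\in F_a$ give a basis of the space of polar parts $\OO_C(\sum a_ip_i)/\OO_C$.
Since $H^0(C,\OO_C)$ consists of constants and $H^1(C,\OO_C)=0$, it follows that $F_a$ is a basis of $H^0(C,L^a|_C)$ and that $H^1(C,L^a|_C)=0$.
By cohomology and base change, $R^{>0}\pi_*L^a=0$ and $\mu$ is an isomorphism. The Leray spectral sequence gives the result.
\end{proof}

\section{Reduction to low degrees}

\begin{lemma}\label{Koszul-lem}
Let $E$ be a vector bundle on a projective variety $X$ of dimension $d$, and let $V\ot\OO_X\to E$ be a surjection, with $V$ a finite-dimensional vector space.
Suppose that the induced homomorphism $S(V)\to\bigoplus_m H^0(X,S^mE)$ factors through a graded quotient $R$ of $S(V)$.
If the statement
\begin{equation}\tag{$*_m$}
R_m\to H^0(X,S^mE)\ \text{ is bijective, and }\ H^{>0}(X,S^mE)=0
\end{equation}
holds for $0\le m\le d+1$, then it holds for all $m\ge 0$.
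\end{lemma}

\begin{proof}
Let $m\ge d+2$, and assume the statement in all smaller degrees. Put $N=\ker(V\ot\OO_X\to E)$ and $K_p=\bigwedge^pV\ot S^{m-p}E$. The Koszul complex
$$0\to{\textstyle\bigwedge^m}N\to K_m\to\ldots\to K_1\to K_0\to 0$$
is exact in any characteristic. Indeed, locally $V\ot\OO_X=N\oplus E$. Then $\bigwedge V\ot S(E)$ is the tensor product of $\bigwedge N$, with zero differential, and the Koszul resolution $\bigwedge E\ot S(E)$ of $\OO_X$.

Break the complex into short exact sequences
$$0\to Z_p\to K_p\to Z_{p-1}\to 0\qquad(1\le p\le m),$$
where $Z_0=S^mE$. By assumption $H^{>0}(K_p)=0$ for $p\ge 1$. So for $q\ge 1$ and $p=0,1,2$ we get
$$H^q(Z_p)\simeq H^{q+1}(Z_{p+1})\simeq\ldots\simeq H^{q+m-p}(Z_m)=0,$$
because $q+m-p>d$. The case $p=0$ is the required vanishing. The cases $p=1,2$ show that $H^0(K_2)\to H^0(K_1)\to H^0(K_0)\to 0$ is exact.
By $(*_{m-1})$ and $(*_{m-2})$, this says that the composition
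$$\operatorname{coker}\bigl({\textstyle\bigwedge^2}V\ot R_{m-2}\to V\ot R_{m-1}\bigr)\longrightarrow R_m\longrightarrow H^0(X,S^mE)$$
is bijective. The first arrow, given by multiplication, is onto since $R$ is a quotient of $S(V)$. Hence the second arrow is bijective.
\end{proof}

\section{Proof of Theorem A}

We show by induction on $n$ that for every $a\in\N^n$,
\begin{equation}\label{claim-eq}
\phi_n:B_n\lan a\ran\to A_n\lan a\ran\ \text{ is bijective, and }\ H^{>0}(\M_{0,n},L^a)=0.
\end{equation}
For $n=3$ the moduli space is a point, each line $V^{(i)}$ maps isomorphically to $L_i$, and there are no relations. So \eqref{claim-eq} holds.

Let $n\ge 4$, and suppose first that $a_n=0$. By Lemma \ref{pf-lem}(ii) and the induction hypothesis, $H^{>0}(L^a)=0$ and the composition
$$\bigoplus_{g\in F_a}B_{n-1}\lan a-\deg g\ran\longrightarrow B_n\lan a\ran\xrightarrow{\ \phi_n\ }A_n\lan a\ran$$
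is bijective. The first arrow is onto by Lemma \ref{pf-lem}(i), so the second is bijective.
By symmetry, \eqref{claim-eq} holds whenever some $a_i$ is zero. In particular, it holds whenever $|a|\le n-2$.

Now take $X=\M_{0,n}$, $E=L_1\oplus\ldots\oplus L_n$ and $R=B_n$, graded by total degree. We saw in Section \ref{pf-sec} that $V$ generates $E$.
Since $S^mE=\bigoplus_{|a|=m}L^a$, we have just verified $(*_m)$ for $m\le n-2=\dim X+1$. Lemma \ref{Koszul-lem} gives \eqref{claim-eq} for all $a$. \qed

\begin{remark}\label{Lee-rem}
Lee's formula \cite{Lee} for the Hilbert series $h_n$ of $A_n$ says that
$$h_n(q_1,\ldots,q_n)\prod_i(1-q_i)=\Bigl(1+\sum_i\frac{q_i}{1-q_i}\Bigr)^{n-3}.$$
It now follows by induction from the trivial case $n=3$. By Lemma \ref{pf-lem}(ii) and symmetry, the two sides agree when any one $q_i$ is set to zero.
Moreover, neither side contains a monomial divisible by $q_1\cdots q_n$. On the left, the coefficient of such a monomial is an $n$th finite difference of $\dim A_n\lan a\ran=\chi(L^a)$, which is a polynomial in $a$ of degree at most $n-3$.
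\end{remark}

\section{Related algebras and the proof of Theorem B}\label{CM-sec}

The \emph{support} of $a\in\N^n$ is the set $\{i\mid a_i>0\}$. For $T\subset[1,n]$, let $A_{n,T}$ be the sum of the components $A_n\lan a\ran$ with support contained in $T$.
It is a subalgebra of $A_n$. By Theorem A, it is also the quotient of $A_n$ by the ideal generated by the $V^{(i)}$ with $i\notin T$, and it is finitely generated.

Depth is always taken at the irrelevant maximal ideal, where the Cohen--Macaulay property of a graded algebra can be tested. We use three standard facts (see \cite[1.2.16, A.11, 1.6.19, 2.1.2, 1.2.9]{BH}).
\begin{itemize}
\item[(a)] For a flat local homomorphism of Noetherian local rings, the depth of the target is the sum of the depths of the source and of the closed fiber. The same holds for dimension.
\item[(b)] Homogeneous elements $s_1,\ldots,s_r$ of positive degree form a regular sequence if and only if their higher Koszul homology vanishes. In a Cohen--Macaulay algebra, this happens if and only if they lower the dimension by $r$.
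\item[(c)] If $0\to M'\to M\to M''\to 0$ is an exact sequence of finitely generated modules, then $\depth M'\ge\min(\depth M,\ \depth M''+1)$.
\end{itemize}

Theorem B is the case $T=[1,n]$ of the next statement. The other cases also appear in \cite[Sec.~5]{PR}.

\begin{prop}
For nonempty $T\subset[1,n]$, the algebra $A_{n,T}$ is a normal Cohen--Macaulay domain of dimension $n-3+|T|$.
\end{prop}

\begin{proof}
The algebra $A_{n,T}$ is the ring of functions on a smooth irreducible variety, the total space of $\bigoplus_{i\in T}L_i^{-1}$. Hence it is a normal domain.
For the remaining assertions we may assume that $\kk$ is algebraically closed. We use induction on $n$. The $A_{3,T}$ are polynomial rings, so let $n\ge 4$.

Suppose first that $T$ is a proper subset, say $n\notin T$. By Lemma \ref{pf-lem}(ii), $A_{n,T}$ is free over $A_{n-1,T}$, with basis $1$ and $f_i^m$ for $i\in T$, $m\ge 1$.
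By \eqref{ff-eq}, the fiber over the origin is $\kk[f_i\mid i\in T]/(f_if_j\mid i\ne j)$. This ring is reduced of dimension $1$, hence Cohen--Macaulay, and (a) gives the assertion.

To treat $A_n$ itself, choose general elements $s_i\in V^{(i)}$, and put $Q_T=A_{n,T}/(s_i\mid i\in T)$ and $Q=Q_{[1,n]}$.
A general member of a linear system without base points cuts down the dimension. In particular, $s_1,\ldots,s_n$ have no common zero on $\M_{0,n}$, as observed in \cite{LQ}.

For a proper subset $U\subset[1,n]$, let $Y_U\subset\Spec(A_{n,U})$ be the complement of the base loci of the $V^{(i)}$, $i\in U$.
Since $\dim Y_U\le n-3+|U|$, the common zero locus of $(s_i)_{i\in U}$ in $Y_U$ has dimension at most $n-3$.
For proper $T$, the scheme $\Spec(A_{n,T})$ is the union of the $Y_U$ with $U\subset T$, so $\dim Q_T\le n-3$.
By (b), if $T$ is proper and nonempty, then $(s_i)_{i\in T}$ is a regular sequence in $A_{n,T}$, and $Q_T$ is Cohen--Macaulay of dimension $n-3$.

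Consider the Koszul complex of $s_1,\ldots,s_n$ over $A_n$ in degree $a$.
If the support $T$ of $a$ is proper, this is the degree $a$ part of the Koszul complex of $(s_i)_{i\in T}$ over $A_{n,T}$, so it has no higher homology.
If all $a_i>0$, it is the complex of global sections of the exact Koszul complex of bundles
$$0\to L^{a-e_1-\ldots-e_n}\to\ldots\to\bigoplus_iL^{a-e_i}\to L^a\to 0.$$
These bundles have no higher cohomology by \eqref{claim-eq}, so the complex of sections is exact everywhere.
Thus $s_1,\ldots,s_n$ is a regular sequence in $A_n$, and $Q\lan a\ran=0$ when all $a_i>0$.

Finally, the projections $Q_T\to Q_{T\setminus\{i\}}$, taken with the usual signs, form a complex of $Q$-modules
$$0\to Q\to\bigoplus_{|T|=n-1}Q_T\to\ldots\to\bigoplus_{|T|=1}Q_T\to Q_\emptyset=\kk\to 0.$$
In a degree $a$ with proper support $U$, it is $Q\lan a\ran$ tensored with the augmented cochain complex of the simplex with vertex set $[1,n]\setminus U$. In the other degrees it is zero. So it is exact.
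The $n-1$ terms between $Q$ and $\kk$ have depth and dimension $n-3$.
Applying (c) from right to left gives $\depth Q\ge\min(n-3,n-1)=n-3$, and the first injection gives $\dim Q\le n-3$.
Hence $Q$ is Cohen--Macaulay of dimension $n-3$, and $A_n$ is Cohen--Macaulay of dimension $2n-3$.
\end{proof}

\end{document}
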